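# From the Magnetization Curve to the Amplitude Equation of the Rosensweig Instability

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the equation of motion for the pattern amplitude on a deep, highly viscous ferrofluid with an arbitrary magnetization curve $M(H)$. The time scale and all quadratic and cubic coefficients are obtained in closed form, and the remainder is controlled by a centre manifold reduction. For a linear curve, the factor $1+\varepsilon$ that relaxation experiments favour in the quadratic term turns out to be exact. A nonlinear curve changes this factor and can reverse the sign of the quadratic term. A Langevin fluid has a positive quadratic coefficient at every field if and only if its initial susceptibility is at most 2. For every larger susceptibility there is a point where the hysteresis closes. Beyond it, the first instability leads to a stable hexagonal array of pits.

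## 1. Introduction

When Landau (1944) described the onset of an instability by a single equation for its amplitude, he fixed the form of that equation and left its coefficients open. Yet the coefficients decide what is seen. In convection, for instance, the sign of a quadratic term determines whether the liquid rises or sinks in the centre of a hexagonal cell (Palm 1960, Busse 1967).

Hexagons also form on a ferrofluid once a vertical magnetic induction $B$ exceeds a threshold $B_c$ (Cowley and Rosensweig 1967). Gollwitzer, Rehberg and Richter (2010) recorded the overdamped relaxation of their amplitude $A$. Apart from an imperfection term, they fitted it with

$$\tau_0\,\partial_tA=\varepsilon A+\gamma_1(1+\gamma_2\varepsilon)A^2-gA^3,\qquad \varepsilon=B^2/B_c^2-1. \tag{1}$$

Their data favour $\gamma_2=1$ over $\gamma_2=0$. They could not test the coefficients against theory, and they posed the calculation for a nonlinear magnetization curve as an open problem.

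For a linear curve, the static coefficients follow from the energy expansions of Gailitis (1977) and Friedrichs and Engel (2001), and from the normal form analysis of Silber and Knobloch (1988). Friedrichs and Engel found the factor $1+\varepsilon$ in the energy, and showed that the hexagons always consist of spikes. A dynamic amplitude equation was derived by Bohlius, Pleiner and Brand (2011), and localized states were computed by Lloyd *et al* (2015), both for a linear curve.

For a nonlinear curve, the linear growth rate is known (Knieling *et al* 2007). The closest nonlinear theory is that of Groves and Horn (2018), continued by Horn (2023). They prove that static ridges, squares and hexagons bifurcate for a general curve and finite depth. They classify the hexagon bifurcation as transcritical, and give explicit branching coefficients for ridges and squares in special cases. Their theory is static, and transcriticality alone does not locate the saddle-node that bounds the hysteresis.

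Two observations lead further. First, the viscous mobility of a deep layer has no term linear in the deflection. Up to third order, the energy therefore fixes the dynamics. Second, all quadratic sources in the nonlinear field problem are Fourier multipliers acting on the square of the deflection. All cubic coefficients therefore come from one explicit function of a wave number. We obtain the amplitude equation for any curve (Result 1), a positivity theorem for its cubic coefficients (Result 2), and a sharp criterion for spikes or pits (Result 3).

Section 2 sets up the model, section 3 reduces it to the critical modes, and section 4 evaluates the coefficients. Section 5 draws the consequences and compares them with earlier work.

## 2. Theoretical setup

An incompressible fluid of density $\rho$, viscosity $\eta$ and surface tension $\sigma$ fills $z<\zeta(\mathbf x,t)$. Gravity is $g_E$, and inertia is neglected. The magnetization is parallel to the field and follows it instantly. Its modulus $M(H)>0$ is smooth, with $M'>-1$. From now on $H$ is the field inside the flat layer, so that $B=\mu_0(H+M)$. We abbreviate

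$$\chi=M/H,\qquad \chi_t=M',\qquad \mu=1+\chi,\qquad \mu_t=1+\chi_t,$$

$$r=\sqrt{\mu\mu_t},\qquad \kappa=\sqrt{\mu/\mu_t},\qquad p=\frac1{1+r},\qquad q=1-p,\qquad \omega=q-\kappa p=\kappa p\chi_t .$$

Lengths are measured in units of $1/k_c=\sqrt{\sigma/\rho g_E}$, and time in units of $t_0=\eta/\sqrt{\rho g_E\sigma}$. The control parameter $\lambda$ is defined by

$$1+\lambda=\frac{q\,\mu_0M^2}{2\sqrt{\rho g_E\sigma}} . \tag{2}$$

The deflection $\zeta$ is periodic on a lattice and has zero mean. We write $\langle\cdot\rangle$ for the horizontal mean, $\mathbf N=(-\nabla\zeta,1)$, and $K=\sqrt{-\Delta_{\mathbf x}}$. The letter $K$ also stands for the wave number on which this operator acts.

**Magnetic field.** The field is $H\mathbf e_z+M\nabla u$ in the fluid and $(H+M)\mathbf e_z+M\nabla v$ above it, with gradients that decay far from the surface. With $\Phi(H)=\int_0^H(H'+M(H'))\,dH'$, let

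$$w(\mathbf h)=M^{-2}\big[\Phi(|H\mathbf e_z+M\mathbf h|)-\Phi(H)-(H+M)Mh_z\big].$$

Maxwell's equations say that $(u,v)$ is a stationary point of

$$E=\frac1q\Big\langle\int_{-\infty}^{\zeta}w(\nabla u)\,dz+\frac12\int_\zeta^\infty|\nabla v|^2dz\Big\rangle,\qquad u-v=\zeta\ \text{ on }z=\zeta . \tag{3}$$

Denote the stationary value by $E(\zeta)$. Varying the surface gives

$$q\,\delta E/\delta\zeta=w(\nabla u)-\tfrac12|\nabla v|^2+(\nabla v\cdot\mathbf N)(1-u_z+v_z).$$

The field jumps across the surface by $M_n\mathbf n$, where $M_n$ is the normal magnetization. Hence this expression equals $M^{-2}\big(\int_0^{|\mathbf H|}M\,dH'+\frac12M_n^2\big)$ up to a constant, which is the usual magnetic surface pressure (Rosensweig 1985). The total surface pressure is therefore

$$P=\frac{\delta F}{\delta\zeta},\qquad F=\big\langle\tfrac12\zeta^2+|\mathbf N|\big\rangle-2(1+\lambda)E(\zeta). \tag{4}$$

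**Flow.** The Kelvin force and gravity are gradients, and we absorb them in the pressure $\pi$. The velocity $\mathbf V$ and the stress $\mathsf S=-\pi\mathsf I+\nabla\mathbf V+\nabla\mathbf V^T$ obey

$$\operatorname{div}\mathsf S=0,\qquad\operatorname{div}\mathbf V=0,\qquad \mathsf S\mathbf N=-P\mathbf N\ \text{ on }z=\zeta,$$

with $\mathbf V\to0$ at depth. The surface moves according to $\partial_t\zeta=\mathbf V\cdot\mathbf N$.

The net horizontal load $\langle P\nabla\zeta\rangle$ vanishes, because $F$ is invariant under translations. For a general function $P$ we subtract this mean from the load. The flow problem then defines a linear operator $\Lambda(\zeta)$, the mobility, which annihilates constants. The equation of motion is

$$\partial_t\zeta=-\Lambda(\zeta)P(\zeta). \tag{5}$$

## 3. Reduction procedure

### 3.1. Smoothness

Let $W^m$ be the $L^2$-Sobolev space of order $m$ of periodic functions with zero mean. For $m\ge3$, the right hand side of (5) is a smooth map from a neighbourhood of $0$ in $W^{m+1}$ to $W^m$. It also depends smoothly on $(H,\lambda)$. The argument adapts the flattening method of Groves and Horn (2018).

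Map both media onto half spaces by means of $z\mapsto z+e^{-K|z|}\zeta$. There, use Sobolev spaces with the weight $e^{\nu|z|}$, where $\nu>0$ is smaller than $\min(1,\kappa)$ times the least nonzero wave number. The space of order $m+\frac12$ is a Banach algebra and contains the gradient of $e^{-K|z|}\zeta$. The transformed equations have divergence form, with coefficients that depend smoothly on this gradient.

The linearized field problem is the flat transmission problem. It is solved uniquely, mode by mode, for $\nabla u$ and $\nabla v$ in this algebra; the zero mode is fixed by the decay condition. The implicit function theorem and the trace theorem then give a magnetic pressure of order $m$. Including the curvature, $P$ has order $m-1$.

Likewise, the flat Stokes problem is uniquely solvable for every load of order $m-1$ without horizontal mean, and yields a velocity of order $m+\frac12$. This persists for small $\zeta$, with smooth dependence. Thus $\mathbf V\cdot\mathbf N\in W^m$, as claimed.

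### 3.2. The mobility

For $\zeta=0$ and $\langle P\rangle=0$, the flow is

$$\mathbf V_{\mathbf x}=\frac{z\,e^{Kz}}{2K}\nabla P,\qquad V_z=-\frac{(1-Kz)e^{Kz}}{2K}P,\qquad \pi=e^{Kz}P .$$

Hence $\Lambda(0)=1/(2K)$. At $z=0$, this flow has

$$\mathbf V_{\mathbf x}=0,\qquad \partial_zV_z=0,\qquad \mathsf S=-P\,\mathsf I,\qquad \partial_z\mathsf S\,\mathbf e_z=(\nabla P,0).$$

Now expand the stress condition to first order in $\zeta$. The terms $P\nabla\zeta$ cancel, and the correction to the flow is driven by the purely horizontal load $-\zeta\nabla P+\langle\zeta\nabla P\rangle$. We have just seen that vertical loads cause no horizontal surface velocity. By reciprocity, horizontal loads cause no vertical one.

The remaining first order terms of $\mathbf V\cdot\mathbf N$ are $\zeta\,\partial_zV_z-\mathbf V_{\mathbf x}\cdot\nabla\zeta$, and they vanish too. Therefore

$$\Lambda(\zeta)=\frac1{2K}+O(\zeta^2). \tag{6}$$

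### 3.3. The centre manifold

Section 4 shows that the linear part of $P$ is $[1+K^2-2(1+\lambda)K]\zeta$. At $\lambda=0$, the linearization of (5) is thus

$$\mathcal L=-\frac{(K-1)^2}{2K}.$$

This operator is self-adjoint on $W^m$, with domain $W^{m+1}$ and discrete spectrum. Its kernel consists of the modes with $K=1$. We call the component of $\zeta$ in this kernel $\varphi$.

We use the centre manifold theorem in Hilbert spaces (Haragus and Iooss 2011, theorems 2.20, 3.3 and 3.13). It requires a finite-dimensional centre space, a spectral gap, a resolvent bound $C/|y|$ at $iy$ for large real $y$, and a nonlinearity that is smooth from the domain into the base space. All of these hold here, say with $m=4$.

The theorem provides a locally invariant manifold $\zeta=\varphi+\Psi(\varphi)$ of any prescribed finite smoothness. It depends smoothly on $(H,\lambda)$, respects the lattice symmetries, and contains all solutions that stay small for all times.

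The manifold also describes relaxation experiments. Suppose that a solution stays in a ball of small radius $\delta$ in $W^{m+1}$, with parameters within $\delta$ of a threshold. Put $n=\zeta-\varphi-\Psi(\varphi)$. Subtracting the invariance identity for $\Psi$ gives

$$\partial_tn=\mathcal Ln+R,\qquad \|R\|_m\le C\delta\|n\|_{m+1}.$$

On the noncritical modes, $\mathcal L\le-c_0K$ with $c_0>0$. Hence $\frac{d}{dt}\|n\|^2_{m+1/2}\le-c_1\|n\|^2_{m+1}$ with $c_1>0$, and $n$ decays exponentially. By section 3.1 with $m-1$ in place of $m$, the equation for $\varphi$ differs from the one on the manifold by $O(\|n\|_m)$.

It remains to identify the equation on the manifold. The linear part of (5) is diagonal for every $\lambda$, so $\Psi=O(\varphi^2)$. By (6), the linear and quadratic terms are then exactly those of the critical component of $-\frac12P(\varphi)$.

At $\lambda=0$ we have $P=O(\varphi^2)$ on the manifold, so the correction in (6) enters only at fourth order. Moreover $\partial_t\Psi=O(\varphi^3)$. The quadratic part $\zeta_2$ of $\Psi$ therefore annuls the noncritical part of $P$ at second order; that is, it makes $F$ stationary. Consequently

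$$\partial_t\varphi=-\frac12\,\frac{\delta}{\delta\varphi}F\big(\varphi+\zeta_2(\varphi)\big)+O\big(|\varphi|^4+|\lambda||\varphi|^3\big), \tag{7}$$

where the quartic part of $F$ may be evaluated at $\lambda=0$.

## 4. Analysis of the energy

### 4.1. Expansion of the magnetic energy

Stretch the depth in the fluid to $Z=\kappa z$, and put $u=pU$. Taylor expansion of $w$ gives $w=\mu p^2(\frac12|\nabla U|^2+w_3+w_4+\dots)$, with

$$w_3=-\alpha_1U_Z^3-\alpha_2U_Z|\nabla_{\mathbf x}U|^2,\qquad w_4=\beta_1U_Z^4+\beta_2U_Z^2|\nabla_{\mathbf x}U|^2+\beta_3|\nabla_{\mathbf x}U|^4 .$$

The magnetization curve enters through

$$\alpha_1=-\frac{pM\kappa^3M''}{6\mu},\qquad \alpha_2=-\frac{pM\kappa\mu'}{2\mu},$$

$$\beta_1=\frac{p^2M^2\kappa^4M'''}{24\mu},\qquad \beta_2=\frac{p^2M^2\kappa^2\mu''}{4\mu},\qquad \beta_3=\frac{p^2M^2\mu'}{8H\mu}. \tag{8}$$

Here $H\mu'=\chi_t-\chi$ and $H\mu''=M''-2\mu'$.

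Let $j(\xi,f)$ be the stationary value of $\langle\int_{Z<\xi}(\frac12|\nabla U|^2+w_3+w_4+\dots)\,dZ\rangle$ for the boundary value $U=f$. Let $j^0$ be the same quantity without the nonlinear terms. Substituting $v=-qU^+$ and reflecting the upper medium, (3) becomes

$$E=\operatorname*{stat}_{\psi}\big[p\,j(\kappa\zeta,\zeta+q\psi)+q\,j^0(-\zeta,\zeta-p\psi)\big]. \tag{9}$$

Its quadratic part is $\frac12\langle\zeta K\zeta\rangle+\frac12pq\langle\psi K\psi\rangle$. Thus $\psi$ is of second order, and the linear part of $P$ is the one used above.

We need the cubic and quartic parts $j_3$ and $j_4$ near $(\xi,f)=(\kappa\varphi,\varphi)$. Put $\Pi=\varphi^2$. Since $\Delta\varphi=-\varphi$,

$$|\nabla\varphi|^2=c\,\Pi,\qquad \operatorname{div}(\varphi\nabla\varphi)=-\tfrac12K^2\Pi,\qquad c(K)=1-\tfrac12K^2 .$$

Define two further multipliers,

$$b(K)=\frac{K\,[3\alpha_1+\alpha_2(c+K)]}{2+K},\qquad d(K)=\frac{3\alpha_1+\alpha_2(1-K^2)}{2+K}. \tag{10}$$

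Split $U=U^h+U^*$. Here $U^h=e^{KZ}(f-\xi Kf+\dots)$ is harmonic with boundary value $f$, while $U^*$ vanishes on the surface and is of second order. The two parts are orthogonal in the Dirichlet energy. The standard expansion of the Dirichlet–Neumann operator (Craig and Sulem 1993) reads

$$2j^0=\langle fKf\rangle+\big\langle\xi\,(|\nabla f|^2-(Kf)^2)\big\rangle+\big\langle\xi Kf\;K(\xi Kf)+\xi^2Kf\,\Delta f\big\rangle+\dots$$

The first variation of $\int w_3$ at $U_1=\varphi e^Z$ is

$$\ell(U)=-\int_{-\infty}^0e^{2Z}\big\langle\Pi\,[(3\alpha_1+\alpha_2c)U_Z+\alpha_2K^2U]\big\rangle\,dZ .$$

In particular, $\ell(e^{KZ}f)=-\langle f\,b\Pi\rangle$. The derivatives of $j_3$ at $(\kappa\varphi,\varphi)$ are therefore

$$\partial_\xi j_3=-\tfrac14K^2\Pi,\qquad \partial_fj_3=-\big[\kappa K(1-\tfrac12K)+b\big]\Pi . \tag{11}$$

The quartic part has five contributions, each of the form $\langle\Pi\,(\cdot)\,\Pi\rangle$.

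1. The harmonic energy $j^0$ gives $\frac12\kappa^2(K-1)$.
2. The displacement of the boundary in $\int w_3$ gives $-\kappa(\alpha_1+\alpha_2c)$.
3. The second order part of $U^h$ gives $\ell(-\kappa e^{KZ}\Pi)$, that is, $\kappa b$.
4. The integral of $w_4(\nabla U_1)$ gives $\frac14(\beta_1+\beta_2c+\beta_3c^2)$.
5. The correction $U^*$ gives $-\frac12d^2$.

To see the last one, integrate by parts: $\ell(U^*)=2\int e^{2Z}\langle U^*(2+K)d\,\Pi\rangle\,dZ$. The functional $\frac12\int\langle|\nabla U^*|^2\rangle+\ell(U^*)$ is stationary at

$$U^*=2d\,\frac{e^{2Z}-e^{KZ}}{2-K}\,\Pi ,$$

with the limit taken at $K=2$. Its value there is $\frac12\ell(U^*)=-\frac12\langle\Pi d^2\Pi\rangle$. Altogether,

$$j_4=\Big\langle\Pi\Big[\tfrac12\kappa^2(K-1)-\kappa(\alpha_1+\alpha_2c-b)+\tfrac14(\beta_1+\beta_2c+\beta_3c^2)-\tfrac12d^2\Big]\Pi\Big\rangle . \tag{12}$$

For the upper medium, set $\kappa=-1$ and $\alpha_i=\beta_i=0$ in (11) and (12).

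### 4.2. Assembly of the amplitude equation

Insert $\zeta=\varphi+\zeta_2$ into (9). By (11), the quartic terms linear in $\zeta_2$ and $\psi$ are $\langle\zeta_2\,s\Pi\rangle-pq\langle\psi\,T\Pi\rangle$, where

$$s(K)=\omega\big(K-\tfrac14K^2\big)-p\,b,\qquad T(K)=(1+\kappa)K\big(1-\tfrac12K\big)+b . \tag{13}$$

By homogeneity, the cubic part of $E(\varphi)$ is $\frac13s(1)\langle\varphi^3\rangle$. Stationarity in $\psi$ adds $-\frac12pq\langle\Pi\,(T^2/K)\,\Pi\rangle$ to $E$.

At $\lambda=0$, the terms of $F$ containing $\zeta_2$ are $\frac12\langle\zeta_2(K-1)^2\zeta_2\rangle-2\langle\zeta_2\,s\Pi\rangle$. Thus $\zeta_2=2s\Pi/(K-1)^2$ on the noncritical modes. The surface energy contributes $-\frac18\langle\Pi c^2\Pi\rangle$. Up to a constant and the remainder in (7), we arrive at

$$F=-\lambda\langle\varphi^2\rangle-\tfrac23(1+\lambda)s(1)\langle\varphi^3\rangle+\langle\Pi\,Q(K)\,\Pi\rangle ,$$

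with

$$\boxed{\begin{aligned}Q(K)={}&-\frac{c^2}8+(\kappa^2p+q)(1-K)+2\kappa p\,(\alpha_1+\alpha_2c-b)\\&-\frac p2(\beta_1+\beta_2c+\beta_3c^2)+p\,d^2+pq\,\frac{T^2}K-\frac{2s^2}{(K-1)^2}.\end{aligned}} \tag{14}$$

At $K=1$ the last term is omitted. At $K=0$ the last two terms vanish.

For hexagons, write $\varphi=\sum_{i=1}^3\operatorname{Re}(a_ie^{\mathrm i\mathbf k_i\cdot\mathbf x})$, with unit vectors $\mathbf k_i$ that sum to zero. Then $\langle\varphi^2\rangle=\frac12\sum|a_i|^2$ and $\langle\varphi^3\rangle=\frac32\operatorname{Re}(a_1a_2a_3)$. The function $\Pi$ contains only the wave vectors $0$, $\pm2\mathbf k_i$ and $\pm(\mathbf k_i\pm\mathbf k_l)$ with $i\ne l$. Therefore

$$\langle\Pi Q\Pi\rangle=\tfrac14\big[Q(0)+\tfrac12Q(2)\big]\sum_i|a_i|^4+\tfrac12\big[Q(0)+Q(1)+Q(\sqrt3)\big]\sum_{i<l}|a_i|^2|a_l|^2 .$$

Equation (7) reads $\partial_ta_i=-2\,\partial F/\partial\bar a_i$. This proves the following statement.

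**Result 1.** *Near a threshold $\lambda=0$, every solution of (5) that stays small on the hexagonal lattice obeys, up to an exponentially decaying transient,*

$$\partial_ta_1=\lambda a_1+\gamma\,\bar a_2\bar a_3-g_0|a_1|^2a_1-g_h\big(|a_2|^2+|a_3|^2\big)a_1+O\big(|a|^4+|\lambda||a|^3\big) \tag{15}$$

*and its cyclic permutations. The coefficients are*

$$\gamma=(1+\lambda)s(1)=\frac{(1+\lambda)\,\Gamma}{12r(1+r)^2},\qquad \Gamma=9(1+r)\mu\chi_t-3\chi(\chi-\chi_t)+2\kappa^2MM'', \tag{16}$$

$$g_0=Q(0)+\tfrac12Q(2),\qquad g_h=Q(0)+Q(1)+Q(\sqrt3). \tag{17}$$

*If the reciprocal lattice is spanned by two unit vectors at an angle $\theta$ and contains no other critical modes, the quadratic term is absent. The cross coefficient is then $g_\theta=Q(0)+Q(2\cos\frac\theta2)+Q(2\sin\frac\theta2)$.*

Regular hexagons have $a_1=a_2=a_3=a$ real, and their cubic coefficient is $G=g_0+2g_h$. They consist of spikes for $a>0$ and of pits for $a<0$.

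## 5. Results for saturating fluids

### 5.1. Sign of the cubic coefficients

The cubic equation describes a hysteresis loop quantitatively when $\gamma$ is small and $G$ is positive. For a large class of curves, the first condition implies the second.

**Result 2.** *Suppose that $0\le\chi_t\le\chi$, $M''\le0$ and $(HM)'''\le0$ at the field $H$. If $\gamma=0$ there, then $g_0>\frac14$ and $G>\frac14$.*

*Proof.* The assumptions give $\kappa\ge1$, $q\ge\frac12$, $0\le\omega<1$, $\alpha_1,\alpha_2\ge0$ and $\beta_3\le0$.

Put $Y=p\kappa\chi$. From (8), together with $HM'''\le-3M''$ and $H\mu''\le-2\mu'$,

$$\beta_1\le\tfrac34Y\alpha_1,\qquad\beta_2\le Y\alpha_2,\qquad 2\alpha_2=Y(1-\kappa^{-2}).$$

Also $Y<p\kappa\mu=q\kappa^2<\kappa^2$. Hence $Y<1+2\alpha_2$, and

$$3\beta_1+\beta_2\le(1+2\alpha_2)\big(\tfrac94\alpha_1+\alpha_2\big),\qquad 2\alpha_2\le\kappa^2-1 . \tag{18}$$

The condition $\gamma=0$ means $p(\alpha_1+\frac12\alpha_2)=\frac34\omega$. It implies $p\alpha_2<\frac32$ and $p|\alpha_2-\alpha_1|<\frac32$. It also turns (13) into

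$$s(2)=\tfrac16\,p(\alpha_2-\alpha_1),\qquad s(\sqrt3)=0.0829\ldots\,p(\alpha_2-\alpha_1).$$

Thus $|s(2)|<\frac14$ and $|s(\sqrt3)|<\frac18$.

The remaining ingredients are listed in table 1.

**Table 1.** The multipliers (10) at the wave numbers of a hexagonal pattern.

| $K$ | $c$ | $b$ | $d$ |
|---|---|---|---|
| $0$ | $1$ | $0$ | $\frac12(3\alpha_1+\alpha_2)$ |
| $1$ | $\frac12$ | $\alpha_1+\frac12\alpha_2$ | $\alpha_1$ |
| $\sqrt3$ | $-\frac12$ | $(6\sqrt3-9)\alpha_1+(\frac{15}2-4\sqrt3)\alpha_2$ | $(2-\sqrt3)(3\alpha_1-2\alpha_2)$ |
| $2$ | $-1$ | $\frac12(3\alpha_1+\alpha_2)$ | $\frac34(\alpha_1-\alpha_2)$ |

Using $\kappa^2p+q=1+(\kappa^2-1)p$, we find

$$\begin{aligned}g_0={}&\tfrac5{16}-s(2)^2+\tfrac12p(\kappa^2-1)+\tfrac12\kappa p(3\alpha_1+\alpha_2)-\tfrac14p(3\beta_1+\beta_2+3\beta_3)\\&+p\big(\tfrac14+\tfrac q{16}\big)(3\alpha_1+\alpha_2)^2+\tfrac9{32}p(\alpha_1-\alpha_2)^2 .\end{aligned}$$

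The second line is at least $p(\frac98\alpha_1\alpha_2+\frac9{16}\alpha_2^2)$. By (18), this and the term linear in the $\alpha_i$ outweigh the $\beta$ term. Hence $g_0\ge\frac5{16}-s(2)^2>\frac14$.

For $G$, introduce the weighted sum $[f]=3f(0)+2f(1)+2f(\sqrt3)+\frac12f(2)$, so that $G=[Q]$. Table 1 gives $[c^2]=\frac92$ and $[1-K]=\frac92-2\sqrt3>1.035$. It also gives

$$\begin{aligned}[\alpha_1+\alpha_2c-b]&\ge1.96\,\alpha_1,\\ [(1-\tfrac12K)b]&\ge1.37\,\alpha_1+0.65\,\alpha_2,\\ [d^2]&\ge10.32\,\alpha_1^2+2.21\,\alpha_1\alpha_2+1.605\,\alpha_2^2,\\ [b^2/K]&\ge4.80\,\alpha_1^2+4.21\,\alpha_1\alpha_2+0.94\,\alpha_2^2,\\ [\beta_1+\beta_2c+\beta_3c^2]&\le\tfrac52(3\beta_1+\beta_2).\end{aligned}$$

At these wave numbers, $T^2/K\ge b^2/K+4(1-\frac12K)b$. We use (18), and we replace $q$ by $\frac12$ except in the $\alpha_2^2$ term, where we keep $q=1-p$. This yields

$$\begin{aligned}G\ge{}&0.472-s(2)^2-\frac{4s(\sqrt3)^2}{(\sqrt3-1)^2}+p\,(3.84\,\alpha_1+0.05\,\alpha_2)\\&+p\,(12.72\,\alpha_1^2-1.315\,\alpha_1\alpha_2+0.045\,\alpha_2^2)+\big\{1.035\,p(\kappa^2-1)-0.94\,p^2\alpha_2^2\big\}.\end{aligned}$$

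The quadratic form has a negative discriminant and is therefore nonnegative. So is the term in braces, because $p^2\alpha_2^2\le\frac34p(\kappa^2-1)$. Hence $G>0.472-0.063-0.117>\frac14$. ∎

### 5.2. Spikes or pits

Consider noninteracting particles of one or several sizes:

$$M=\sum_iM_i\,L(H/H_i),\qquad L(x)=\coth x-1/x,\qquad M_i,H_i>0 .$$

The initial susceptibility is $\chi_0=\sum M_i/(3H_i)$, and the saturation magnetization is $M_S=\sum M_i$.

**Result 3.**

*(a) If $\chi_0\le2$, then $\gamma>0$ at every field.*

*(b) Suppose that $M_S^2>6\sum M_iH_i$. For a single particle size this means $\chi_0>2$. Then $\gamma$ changes from positive to negative at a field $H_0$. Every $H_c$ near $H_0$ is the first threshold under a rising field, for a suitable value of $\rho g_E\sigma$.*

*(c) In case (b), let $H_c\ne H_0$ be close to $H_0$, and let $\gamma_c$ be the value of $\gamma$ at threshold. The hexagon branch of the full problem (5) has a saddle-node at*

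$$\lambda=-\frac{\gamma_c^2}{4G}\big(1+O(\gamma_c)\big),\qquad a=\frac{\gamma_c}{2G}\big(1+O(\gamma_c)\big). \tag{19}$$

*Between this point and $\lambda=0$, the branch of larger amplitude is linearly stable against all perturbations with the period of the lattice, apart from translations. It consists of spikes for $H_c<H_0$ and of pits for $H_c>H_0$.*

*Proof.* We use four properties of $L$ for $x>0$.

- $L''<0$. This is Lazarević's inequality $(\sinh x/x)^3>\cosh x$.
- $(xL)''=2xL/\sinh^2x>0$.
- $(xL)'''<0$. Indeed, it has the sign of $3\sinh y-y(2+\cosh y)$ at $y=2x$, and no Taylor coefficient of this function is positive.
- $L^2\le1-x^2/\sinh^2x=x^2L'$. This follows from $L\le\tanh\frac x2$ and $x/\sinh x\le1/\cosh\frac x2$.

The first three carry over to the sum. Thus the assumptions of Result 2 hold, $0<\chi_t<\chi\le\chi_0$, and $0<-HM''<2\chi_t$. The fourth, combined with the Cauchy–Schwarz inequality, gives

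$$M^2\le\sum_i\frac{M_i}{H_i}\;\sum_iM_iH_i\,L(H/H_i)^2\le3\chi_0H^2\chi_t .$$

Put $X_1=\chi(\chi-\chi_t)$ and $X_2=-\kappa^2MM''$. Then

$$\Gamma=9(1+r)\mu\chi_t-3X_1-2X_2,\qquad X_1\le(3\chi_0-\chi)\chi_t,\qquad X_2<2\kappa^2\chi\chi_t .$$

(a) Since $r\ge1$, these bounds give

$$\Gamma/\chi_t>9(2-\chi_0)+(21-4\kappa^2)\chi .$$

For $\chi_0\le2$ we have $\kappa^2\le\mu\le3$, so the right hand side is positive.

(b) At small fields, $\Gamma>0$. At large fields, $M=M_S-H^{-1}\sum M_iH_i$ up to exponentially small terms. Hence

$$H^2\Gamma\to18\sum M_iH_i-3M_S^2<0 .$$

Let $H_0$ be the infimum of the fields with $\Gamma<0$. Since $\Gamma$ is analytic, it changes sign there.

Differentiation of (2) gives

$$\frac{d\ln(1+\lambda)}{dH}=\frac{\Sigma}{2(1+r)\mu M},\qquad \Sigma=4(1+r)\mu\chi_t-X_1-X_2 . \tag{20}$$

We claim that $\Gamma\ge0$ implies $\Sigma>0$. If $\chi<3\chi_t$, then $\kappa^2<3$. Hence $X_1+X_2<8\chi\chi_t$, and $\Sigma>0$. If $\chi\ge3\chi_t$, then

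$$\kappa^2\chi_t=\chi_t+(\chi-\chi_t)\chi_t/\mu_t<\tfrac32(\chi-\chi_t).$$

Hence $X_2<3X_1$, and $9\Sigma=4\Gamma+3X_1-X_2>0$. This proves the claim.

Consequently $\lambda$ increases strictly with $H$ from $H=0$ to slightly beyond $H_0$. By (2), any $H_c$ in this range is the first threshold for exactly one value of $\rho g_E\sigma$.

(c) Apply Result 1 at $(H,\lambda)=(H_0,0)$, and rescale $a_i=\gamma_c\hat a_i$ and $\lambda=\gamma_c^2\hat\lambda$. By (20), $H-H_c=O(\gamma_c^2)$, so that $\gamma=\gamma_c+O(\gamma_c^2)$. After division by $\gamma_c^3$, equation (15) differs from its cubic truncation by $O(\gamma_c)$, together with its derivatives on bounded sets.

The line of regular hexagons is invariant by symmetry. Its nonzero equilibria satisfy

$$\hat\lambda+\hat a-G\hat a^2=O(\gamma_c).$$

By Result 2 we have $G>\frac14$, so this equation has a nondegenerate fold. That gives (19).

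The eigenvalues of the truncated equation at a hexagon are

$$0\ \text{(twice)},\qquad -3\gamma_ca,\qquad -2\gamma_ca+(G-3g_0)a^2\ \text{(twice)},\qquad \gamma_ca-2Ga^2 .$$

The two zeros are translations, and they persist exactly. On the branch in question $\frac12<Ga/\gamma_c\le1$, and $g_0>0$ by Result 2. The next three eigenvalues are therefore at most $-\gamma_c^2/(2G)$, and they survive corrections of order $\gamma_c^3$. The last one vanishes at the fold and is negative beyond it, which also persists. The rest of the spectrum stays in the left half plane by the spectral gap. Finally, $a$ has the sign of $\gamma_c$. ∎

Formula (16) shows the mechanism. The geometric term, which favours spikes, is proportional to the differential susceptibility $\chi_t$. The two terms caused by the curvature of $M(H)$ favour pits. Near saturation $\chi_t$ becomes small, and the term $-3\chi^2$ can win.

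### 5.3. Comparison with earlier theory and with the measurements

For a linear curve, $\kappa=1$, $\alpha_i=\beta_i=0$ and $\omega=\chi/(2+\chi)$. Result 1 reduces to

$$\gamma=\tfrac34\omega(1+\varepsilon),\qquad g_0=\tfrac5{16}-\omega^2,$$

$$g_h=\frac{12\sqrt3-15}{16}-\omega^2\left(\frac{7\sqrt3-11}4+\frac{3(19-8\sqrt3)}{8(4-2\sqrt3)}\right).$$

These values, and the one for $\theta=\pi/2$, agree with equations (30) of Friedrichs and Engel (2001) at the critical wave number.

The nonlinear terms admit a separate check. A shear of the vertical coordinate by $2\alpha U$ maps the energy density $|\nabla U|^2/[2(1+2\alpha U_Z)]$ onto the harmonic one. For this density, $j(\xi,f)=j^0(\xi+2\alpha f,f)$ exactly. It has $\alpha_1=\alpha_2=\alpha$, $\beta_1=\beta_2=2\alpha^2$ and $\beta_3=0$. Equations (11) and (12) reproduce the exact result, given the identity $\langle\Pi(4-3K^2)\Pi\rangle=0$.

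Gollwitzer *et al* (2010) normalize $A$ to the peak-to-trough height of the fundamental modes, so that $A=9a/(2k_c)$. Let

$$S=\frac{d\lambda}{d\varepsilon}\Big|_{\varepsilon=0}=\frac{\Sigma}{4(1+r)\mu_t\chi}.$$

If $S$ and $\gamma_c$ are nonzero, (15) takes the form (1) through third order in $(\varepsilon,A)$, with

$$\tau_0=\frac{t_0}S,\qquad\gamma_1=\frac{2k_c}9\,\frac{\gamma_c}S,\qquad g=\Big(\frac{2k_c}9\Big)^2\frac GS,\qquad\gamma_2=S+\frac{\kappa^2}2\,\frac{d\ln|s(1)|}{d\ln H}. \tag{21}$$

There is one additional term, $\varepsilon^2A\,(d^2\lambda/d\varepsilon^2)/(2S)$, which (1) lacks.

For a linear curve this term vanishes, and $\gamma_2=1$ exactly. The energy alone does not imply this. A mobility with a term linear in $A$ would shift $\gamma_2$, and it is (6) that excludes such a term.

To gauge the size of the effects, we evaluate the formulas by hand for the fluid APG E32 of that experiment. Its tabulated data give $t_0=0.24$ s and $k_c=0.61\ \mathrm{mm}^{-1}$. As a rough substitute for the measured curve, we take one Langevin term with $\chi_0=3.74$ and $H_1=1.0\ \mathrm{kA\,m^{-1}}$. This reproduces the tabulated $B_c=10.5$ mT at $H=2.1H_1$, although not the saturation magnetization.

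**Table 2.** Coefficients for APG E32. The fitted ranges are those of Gollwitzer *et al* (2010).

| | $\gamma_c$ | $g_0$ | $G$ | $S$ | $\tau_0$ (s) | $\gamma_1$ (mm$^{-1}$) | $g$ (mm$^{-2}$) |
|---|---|---|---|---|---|---|---|
| Linear curve | 0.49 | −0.11 | −2.7 | 1 | 0.24 | 0.066 | −0.049 |
| Langevin substitute | 0.34 | 0.22 | −0.34 | 0.79 | 0.30 | 0.058 | −0.008 |
| Fits | | | | | 0.49–0.59 | 0.077–0.117 | 0.030–0.041 |

The curvature of $M(H)$ moves the threshold by only about 10%. Nevertheless it reduces $|G|$ by a factor of eight, and it turns the bifurcation to ridges from backward to forward. The values of $\tau_0$ and $\gamma_1$ are within about a factor of two of the fits. The sign of $g$ is opposite. This suggests that the fitted $g$ is an effective parameter, which absorbs higher orders and the influence of the container.

## 6. Discussion and Outlook

For a deep, overdamped layer, equations (14)–(17) express the amplitude equation through $M$ and its first three derivatives at threshold. This supplies the coefficients asked for by Gollwitzer *et al* (2010). It also identifies the quadratic factor they selected as the exact one for a linear curve, and gives its replacement (21) in general.

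The nonlinear curve has a qualitative effect as well. With a linear curve, the hexagons always consist of spikes, and the cubic equation captures their saddle-node only for small susceptibility. A Langevin fluid with any $\chi_0>2$ has a point where the hysteresis closes and the spikes give way to pits. Near that point the cubic equation is asymptotically exact.

The pits will be hard to see. For one particle size and $\chi_0=3.74$, equation (16) places $H_0$ near $19H_1$. With the density and surface tension of APG E32, this requires $M_S\approx7.7\ \mathrm{kA\,m^{-1}}$. Pits then arise at the first threshold only within a range of less than 1% in $M_S$, with $|\gamma|\lesssim10^{-3}$. The shrinking of the hysteresis on approach to this point is the more accessible prediction.

The theory is local in the amplitude, and stability has been shown for perturbations with the period of the pattern. It does not reach the tall spikes of APG E32, nor does it account for the 30% deviation of the decay rates reported far below threshold. A rigid bottom invalidates the argument leading to (6), so that a shallow layer may have $\gamma_2\ne1$ even for a linear curve. Finite depth and the terms beyond third order remain to be calculated.
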